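\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\sat}[1]{\llbracket #1 \rrbracket}
\newcommand{\cond}{\mathbin{?}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wFO}{\textsf{core-wFO}}
\newcommand{\wMSO}{\textsf{core-wMSO}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\DeclareMathOperator{\tr}{tr}

\title{Deciding First-Order Definability in Weighted Monadic Second-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the theorems of Sch\"utzenberger and of McNaughton and Papert, one can decide whether a monadic second-order property of words is first-order definable. Droste and Gastin (2019) asked whether this extends to weighted logics. We show that it does under the abstract semantics: a weighted sentence has a first-order equivalent exactly when its multiplicities are eventually polynomial under pumping. For weighted automata, the problem is \PSPACE-complete. The main step is to prove that every $\N$-rational series that is eventually polynomial under pumping counts the solutions of first-order formulas. This settles a conjecture of Dou\'eneau-Tabot, and shows that star-freeness of $\N$-polyregular functions is decidable. For concrete semantics, we prove that first-order definability is decidable over the rationals and every other number field, and undecidable over the min-plus and max-plus semirings.
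\end{abstract}

\begin{IEEEkeywords}
weighted logic, first-order definability, weighted automata, aperiodicity, polyregular functions
\end{IEEEkeywords}

\section{Introduction}

Weighted monadic second-order logic describes the functions on words that weighted automata compute \cite{DG07}. In the formulation \wMSO\ of Gastin and Monmege \cite{GM18}, a sentence maps each word to a multiset of sequences of weights. This is its abstract semantics, and its value in any semiring is obtained by evaluating that multiset. Achilleos and Pedersen \cite{AP21} studied the equational theory of this logic and of its first-order fragment \wFO. They axiomatized it, showed that validity of an equation is decidable while satisfiability is not, and asked how such answers change under concrete semantics.

These results let us compare two given sentences. They do not tell us when a sentence needs second-order features at all. In the unweighted case, that question is answered by one of the central results of the area: a regular language is first-order definable if and only if its syntactic monoid is aperiodic \cite{S65,MP71}.

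Droste and Gastin \cite{DG19} proved that \wFO\ has the expressive power of aperiodic, polynomially ambiguous weighted automata. This does not give an algorithm, because a function has many weighted automata, and they need not all be aperiodic. They posed the problem of deciding whether a weighted MSO sentence has a first-order equivalent, and noted that the answer may depend on the semiring.

The problem has been open even for a single weight, where a sentence just counts. There it amounts to deciding whether an $\N$-polyregular function is star-free. If one may \emph{subtract} first-order counts, definability is decidable \cite{CDL23}. Dou\'eneau-Tabot conjectured that subtraction can always be avoided for $\N$-polyregular functions \cite[Conjecture 7.61]{D23}.

\subsubsection*{Our contribution}
We solve the problem of Droste and Gastin for the abstract semantics, for number fields, and for the tropical semirings.

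For the abstract semantics, we characterize first-order definability by a pumping condition (Theorem~\ref{thm:main}). The condition is decidable, and it is \PSPACE-complete for automata (Theorem~\ref{thm:pspace}), as in the unweighted case. The core of the proof is Theorem~\ref{thm:count}, which implies the conjecture of Dou\'eneau-Tabot (Corollary~\ref{cor:conj}). Its idea is to place the minimal linear representation of a series in a well-quasi-ordered semiring of matrices. We then write the matrix of each block of the input as a constant plus a nonnegative remainder, in such a way that products with many remainders vanish.

We then show that definability is decidable over every number field (Theorem~\ref{thm:field}), and undecidable over the min-plus and max-plus semirings (Theorem~\ref{thm:trop}).

\subsubsection*{Related work}
The closest results are those of Colcombet, Dou\'eneau-Tabot, and Lopez \cite{CDL23}, and of Lopez \cite{L25}. The former characterize the star-free $\Z$-polyregular functions by pumping and by eigenvalues, and our conditions are adapted from theirs. The latter proves the conjecture for functions that ignore the order of the input letters. Filiot, Gauwin, and Lhote \cite{FGL16} decide first-order definability of rational word functions, using the canonical bimachines of Reutenauer and Sch\"utzenberger \cite{RS91}. Lemma~\ref{lem:product} adapts that idea to weights in a field. Over fields we also rely on the algorithm of Bell and Smertnig for unambiguity \cite{BS23}.

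Several other tools are borrowed. Intersecting a cone with a lattice is the idea behind Fliess's theorem that $\Q_{\ge0}$ is a Fatou extension of $\N$ (see \cite{BR11}). The induction in Lemma~\ref{lem:star} follows Wilke \cite{W99} and the first-order factorization forests of \cite{BDK18}. The minimal rank argument in Lemma~\ref{lem:rank} comes from the representation theory of finite monoids \cite{St16}. Our encoding of counter machines is in the style of \cite{ABK22}.

\section{Preliminaries}

Alphabets are finite. We call a language \emph{star-free} if a first-order sentence defines it, where the empty word $\varepsilon$ is a structure with no positions. A regular language is star-free if and only if a finite aperiodic monoid recognizes it, if and only if its minimal automaton is \emph{counter-free}: $q\cdot u^k=q$ with $k\ge1$ implies $q\cdot u=q$ \cite{S65,MP71}. The \emph{Cauchy product} of two functions from words to a semiring is $(f\cdot g)(w)=\sum_{w=uv}f(u)g(v)$.

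A \emph{representation} of $f:\Gamma^*\to S$ consists of a row $\alpha$, a monoid morphism $\nu:\Gamma^*\to S^{n\times n}$, and a column $\beta$, with $f(w)=\alpha\nu(w)\beta$. If one exists, $f$ is \emph{$S$-rational}. Over a number field, one can compute a \emph{minimal} representation $(\lambda,\mu,\eta)$, in polynomial time for $\Q$. We use the following standard facts \cite{BR11}.
\begin{itemize}
\item The rows $\lambda\mu(x)$ span the row space, and the columns $\mu(y)\eta$ span the column space. So each entry of a matrix $p$ is a fixed linear combination of numbers $\lambda\mu(x)\,p\,\mu(y)\eta$.
\item For any representation $(\alpha,\nu,\beta)$ of $f$, the morphism $\mu$ is a subquotient of $\nu$. In particular, $\nu(w)\mapsto\mu(w)$ extends to a morphism of the algebras that these matrices span.
\item A representation of a nonzero function is minimal if its morphism is \emph{irreducible}, that is, has no nontrivial invariant subspace.
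\end{itemize}

A sequence is \emph{eventually polynomial} if it agrees with a polynomial from some index on. We call a square matrix $e$ \emph{tame} if all its complex eigenvalues are $0$ or $1$. By the Jordan normal form, $e$ is tame if and only if every entry of $e^n$ is eventually polynomial in $n$.

We use two classical finiteness results. By Dickson's lemma, every subset of $\N^s$ has finitely many minimal elements. By Gordan's lemma, the points of a lattice in a rational polyhedral cone form a finitely generated additive monoid.

\section{Syntax and semantics}

Fix an alphabet $\Sigma$ and a set $R$ of weights. The formulas $\Phi$ of \wMSO\ are given by
\begin{align*}
\Psi &::= r \mid \varphi\cond\Psi:\Psi\\
\Phi &::= \nil \mid \textstyle\prod_x\Psi \mid \varphi\cond\Phi:\Phi \mid \Phi+\Phi \mid \sum_x\Phi \mid \sum_X\Phi,
\end{align*}
where $r\in R$ and $\varphi$ is an MSO formula over the order and the letter predicates $P_a$. In \wFO, every $\varphi$ is first-order and $\sum_X$ is not allowed. The fragment $\wFO(?,+)$ also omits $\sum_x$.

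Formulas are evaluated on a nonempty word and a valuation. A conditional takes its first branch if $\varphi$ holds, and its second branch otherwise. Thus a \emph{step formula} $\Psi$ returns a weight. If its conditions are first-order, then so is the statement ``$\Psi$ returns $r$''. The \emph{abstract semantics} $\sat\Phi$ returns a finite multiset of words over $R$. It is empty for $\nil$. For $\prod_x\Psi$ it contains the single word $r_1\cdots r_n$, where $r_i$ is the value of $\Psi$ when $x=i$. The three sums are multiset unions, over the two arguments, all positions, and all sets of positions, respectively.

If $R$ is a semiring, the \emph{concrete semantics} multiplies the weights in each sequence and adds the results, with multiplicities.

A \emph{weighted automaton} $A$ is a nondeterministic finite automaton with a weight on each transition. For $w\in\Sigma^+$, the multiset $\sat A(w)$ contains the weight sequence of each accepting run on $w$. We say that $A$ is \emph{trim} if every state lies on an accepting run, and \emph{polynomially ambiguous} if the number of accepting runs is polynomially bounded in $|w|$. The \emph{graph of $u$} has an edge from $p$ to $q$ when $u$ has a run from $p$ to $q$. We say that $A$ is \emph{aperiodic} if, for some $m$ and all $u$, the words $u^m$ and $u^{m+1}$ have the same graph.

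\begin{theorem}[\cite{GM18,DG19}]\label{thm:dg}
Under the abstract semantics, and hence over every semiring, \wMSO\ sentences are effectively equivalent to weighted automata. Moreover,
\begin{enumerate}
\item \wFO\ sentences correspond to aperiodic polynomially ambiguous automata;
\item $\wFO(?,+)$ sentences correspond to aperiodic automata with a bounded number of accepting runs per word;
\item \wFO\ sentences without $+$ and $\sum_x$ correspond to aperiodic unambiguous automata.
\end{enumerate}
\end{theorem}

A run is \emph{closed} if it ends in the state where it starts. The first part of the next lemma is well known \cite{WS91}.

\begin{lemma}\label{lem:cycles}
Let $A$ be trim.
\begin{enumerate}
\item $A$ is polynomially ambiguous if and only if no state has two closed runs on the same word. In that case, each word has at most one run between two given states of a strongly connected component.
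\item If $A$ is polynomially ambiguous, the following are equivalent: (a) $A$ is aperiodic; (b) every state with a closed run on some $u^k$, $k\ge1$, has one on $u$; (c) the only simple cycles in the graph of any word are loops.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Two closed runs on $u$ at one state give $2^n$ accepting runs on some $xu^ny$. Two runs on one word between the same states of a component extend to two closed runs. If there are no such runs, an accepting run is determined by its end states and by the boundedly many transitions that change component, with their positions.

2) Assume (a), and let $p$ have a closed run on $u^k$, with $u\neq\varepsilon$. Then $p$ has closed runs $c$ on $u^m$ and $c'$ on $u^{m+1}$, for some $m\ge1$. By 1), $cc'=c'c$. So $c$ and $c'$ are powers of a closed run whose length divides $|u|$, which gives (b). By 1) again, (b) implies (c).

Under (c), every path of length at least the number of states in the graph of $u$ uses a loop, and can be lengthened by one step. From that exponent on, the graphs of the powers of $u$ increase, so they stabilize within a uniformly bounded number of steps. This gives (a).
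\end{proof}

Condition (c) says that the transition matrix of each word is triangular after reordering the states. It is preserved when transitions are deleted.

\section{The definability problem}

\begin{definition}[First-order definability]
Given a \wMSO\ sentence or a weighted automaton, is there a \wFO\ sentence with the same value on every nonempty word?
\end{definition}

There is one such problem for the abstract semantics, and one for each semiring. For the abstract semantics, we may restrict $R$ to the finitely many weights of the given automaton $A$. We identify a pair $(w,\gamma)\in\Sigma^n\times R^n$ with a word over $\Sigma\times R$. Let $f_A(w,\gamma)$ be the number of accepting runs on $w$ with weight sequence $\gamma$. This is an $\N$-rational function on $(\Sigma\times R)^*$, and on nonempty words it records the multiplicities in $\sat A$.

\begin{definition}[Pumping condition]
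$A$ satisfies the \emph{pumping condition} if, for all $x,y\in(\Sigma\times R)^*$ and $u\in\Sigma^+$, the sequence
\[ n\longmapsto\sum_{\gamma\in R^{n|u|}} f_A\bigl(x\,(u^n,\gamma)\,y\bigr) \]
is eventually polynomial.
\end{definition}

In other words, we pump a factor of the input, and we count the weight sequences that have prescribed values outside that factor.

\begin{example}
Let $\sat A(a^n)$ consist of the two sequences $0101\cdots$ and $1010\cdots$ of length $n$. This multiset has constant size, and the support of $f_A$ is star-free. Nevertheless, the pumping condition fails: for $x=y=(a,0)$ and $u=a$, the sum is the parity of $n$.
\end{example}

\section{Counting in first-order logic}

In this section we treat functions with values in $\N$. The formulas that we build may add counts but may not subtract them.

\subsection{Counting functions}

\begin{definition}
For a first-order formula $\varphi(x_1,\dots,x_k)$ with $k\ge0$, let $\#\varphi(w)$ be the number of tuples that satisfy $\varphi$ in $w$. A \emph{counting function} is a finite sum of functions $\#\varphi$.
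\end{definition}

\begin{lemma}\label{lem:closure}
Counting functions are closed under sums, Cauchy products, and restriction to star-free languages. If $c$ is a counting function and $k\in\N$, then $\{w\mid c(w)\ge k\}$ is star-free and $\max(c-k,0)$ is a counting function.
\end{lemma}
\begin{proof}
Restriction is a conjunction. For a Cauchy product $c\cdot c'$, the factorization with empty left factor contributes $c(\varepsilon)c'$. For the other factorizations, add a variable for the last position of the left factor, and relativize the formulas to its two sides.

The support of $c$ is defined by existential quantification. To obtain $\max(c-1,0)$, exclude the lexicographically least tuple of the first nonzero summand. Both claims about $k$ follow by induction.
\end{proof}

For the next two subsections, fix a nonzero $\N$-rational function $f:\Gamma^*\to\N$ and a minimal representation $(\lambda,\mu,\eta)$ of $f$ over $\Q$, of dimension $d$. \emph{We assume that every $\mu(w)$ is tame.} We write $1$ for the identity matrix.

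\subsection{An ordered semiring of matrices}

The matrices $\mu(w)$ may have negative entries. We first recover a notion of positivity for them.

\begin{lemma}\label{lem:cone}
There are a ring $\Lambda\subseteq\Q^{d\times d}$ and linear forms $\ell_1,\dots,\ell_s$ on its span, such that the set
\[ \cP=\{p\in\Lambda\mid \ell_i(p)\ge0\text{ for all }i\} \]
has the following properties.
\begin{enumerate}
\item $\cP$ is a semiring that contains $\mu(\Gamma^*)$, and $\lambda p\eta\in\N$ for all $p\in\cP$.
\item As an additive monoid, $\cP$ is generated by a finite set $H$ of nonzero matrices.
\item The linear forms that map $\cP$ into $\N$ are exactly the $\N$-linear combinations of the $\ell_i$.
\item If $0\ne p\in\cP$, then $\ell_i(p)>0$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a representation $(\alpha,\nu,\beta)$ of $f$ over $\N$, of dimension $n$. Let $\mathfrak A$ be the $\Q$-span of $\nu(\Gamma^*)$, and let $\pi$ be the algebra morphism with $\pi(\nu(w))=\mu(w)$. Put
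\[ \Lambda=\pi(\mathfrak A\cap\Z^{n\times n}),\qquad C=\pi(\mathfrak A\cap\Q_{\ge0}^{n\times n}), \]
and $\cP=C\cap\Lambda$. Then $\Lambda$ is a lattice that spans $\pi(\mathfrak A)$, and $C$ is a rational polyhedral cone. Both contain $\mu(\Gamma^*)$ and are closed under sums and products. We have $\lambda\pi(a)\eta=\alpha a\beta$ for $a\in\mathfrak A$, so $p\mapsto\lambda p\eta$ is integral on $\Lambda$ and nonnegative on $C$. This proves 1), and Gordan's lemma gives 2).

The forms in 3) are the points of the dual cone of $C$ that lie in the lattice dual to the group generated by $H$. By Gordan's lemma, they have finitely many generators $\ell_1,\dots,\ell_s$. These generate the dual cone, so the inequalities $\ell_i\ge0$ define $C$.

For 4), minimality gives words $x,y$ with $\lambda\mu(x)p\mu(y)\eta\ne0$. As a function of $p$, this expression maps $\cP$ into $\N$, so 3) applies.
\end{proof}

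For $p,q\in\cP$, write $p\le q$ if $q-p\in\cP$, that is, if $\ell_i(p)\le\ell_i(q)$ for all $i$. This order is compatible with sums and products. It embeds in $\N^s$, so Dickson's lemma applies to it.

Write $p\equiv_kq$ if $\min(\ell_i(p),k)=\min(\ell_i(q),k)$ for all $i$. This equivalence has finite index. It is a congruence for multiplication, because for $a,a'\in\cP$ the form $p\mapsto\ell_i(apa')$ is an $\N$-linear combination of the $\ell_j$. Furthermore, if $b\in\cP$ satisfies $\ell_i(b)\le k$ for all $i$, then
\begin{equation}\label{eq:threshold}
p\equiv_kq\ \text{ and }\ b\le p\quad\text{imply}\quad b\le q.
\end{equation}

Fix $k_0$ with $\ell_i(h)\le k_0$ for all $i$ and all $h\in H$.

\begin{lemma}\label{lem:types}
There are a finite aperiodic semigroup $T$, a morphism $\theta:\Gamma^+\to T$, and matrices $b_t\in\mu(\Gamma^+)$ for $t\in T$, such that $\theta(w)=t$ implies $b_t\le\mu(w)$ and $b_t\equiv_{k_0}\mu(w)$.
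\end{lemma}
\begin{proof}
Each $\equiv_{k_0}$-class of $\mu(\Gamma^+)$ has finitely many minimal elements. Let $B$ be the finite set of all these elements, and choose $k_1\ge k_0$ with $\ell_i(b)\le k_1$ for all $i$ and all $b\in B$. Let $T=\mu(\Gamma^+)/{\equiv_{k_1}}$, with the induced morphism $\theta$.

For $e\in\mu(\Gamma^+)$, the sequence $\ell_i(e^n)$ is eventually polynomial and nonnegative. So it is eventually constant or tends to infinity. Hence $e^n\equiv_{k_1}e^{n+1}$ for large $n$, and $T$ is aperiodic.

For $t\in T$, pick $e\in t$, and then $b_t\in B$ with $b_t\le e$ and $b_t\equiv_{k_0}e$. By \eqref{eq:threshold}, the same $b_t$ works for every member of $t$.
\end{proof}

The next two lemmas describe the powers of $b_t$ and the remainders $\mu(w)-b_t$.

\begin{lemma}\label{lem:powers}
For $b\in\mu(\Gamma^+)$, there are $N\in\N$ and $p_0,\dots,p_{d-1}\in\cP$ such that, for all $m\ge N$,
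\[ b^m=\sum_{j<d}\binom{m-N}{j}p_j. \]
\end{lemma}
\begin{proof}
Since $b$ is tame, $b^d(b-1)^d=0$. For any $N\ge d$, the binomial theorem gives the identity with $p_j=b^N(b-1)^j\in\Lambda$.

Let $q_i$ be the polynomial that eventually agrees with $\ell_i(b^n)$. It is zero or has a positive leading coefficient, and the same is true of each of its iterated differences. For large $N$, the number $\ell_i(p_j)$ is the $j$-th difference of $q_i$ at $N$, and it is therefore nonnegative. Thus $p_j\in\cP$.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
Let $\theta(w_1)=\dots=\theta(w_m)=t$ and $b=b_t$. Let $J\subseteq\{1,\dots,m\}$ have at least $|H|$ elements. Put $y_i=\mu(w_i)-b$ for $i\in J$, and $y_i=b$ otherwise. Then $y_1\cdots y_m=0$.
\end{lemma}
\begin{proof}
All $y_i$ belong to $\cP$. Suppose that their product is nonzero. Since $1$ is a sum of generators, some $h_0\in H$ satisfies $h_0y_1\cdots y_m\ne0$. Since $h_0y_1$ is a sum of generators, some $h_1\in H$ satisfies $h_1\le h_0y_1$ and $h_1y_2\cdots y_m\ne0$. Continuing, we obtain $h_0,\dots,h_m\in H$ with $h_i\le h_{i-1}y_i$.

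There are $i<j$ in $\{0\}\cup J$ with $h_i=h_j$. Call this generator $h$, and let $e=\mu(w_{i+1}\cdots w_j)$. Then
\[ h\le h\,y_{i+1}\cdots y_j\le he. \]
Since $he\equiv_{k_0}hb^{j-i}$, implication \eqref{eq:threshold} also gives $h\le hb^{j-i}$.

Now expand
\[ e=\prod_{i<l\le j}\bigl(b+(\mu(w_l)-b)\bigr) \]
into $2^{j-i}$ terms, all in $\cP$. As $j\in J$, the products $b^{j-i}$ and $y_{i+1}\cdots y_j$ are two different terms of this expansion. Hence $2h\le he$, and so $2^nh\le he^n$ for all $n$. Choose $r$ with $\ell_r(h)>0$. Then $\ell_r(he^n)$ grows exponentially, which is impossible because $e$ is tame.
\end{proof}

\subsection{From letters to words}

A \emph{$\cP$-counting function} is a finite sum of functions $w\mapsto c(w)p$, where $c$ is a counting function and $p\in\cP$. By Lemma~\ref{lem:closure}, these functions are closed under sums, Cauchy products, and restriction to star-free languages. They also permit a limited form of subtraction.

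\begin{lemma}\label{lem:subtract}
Let $g$ be $\cP$-counting, $L$ star-free, and $b\in\cP$, with $b\le g(w)$ for all $w\in L$. Then the function that equals $g-b$ on $L$, and $0$ elsewhere, is $\cP$-counting.
\end{lemma}
\begin{proof}
Write $g=\sum_{h\in H}c_hh$. The set of $a\in\N^H$ with $b\le\sum_ha_hh$ has finitely many minimal elements. For every $w\in L$, the vector $(c_h(w))_h$ dominates one of them. Partition $L$ according to the first such element $a$, in a fixed enumeration. By Lemma~\ref{lem:closure}, the parts are star-free. On the part of $a$, we have
\[ g-b=\sum_h\max(c_h-a_h,0)\,h+\Bigl(\sum_ha_hh-b\Bigr), \]
and the last term is a constant in $\cP$.
\end{proof}

For $L\subseteq\Gamma^*$, let $[L]$ be the function that equals $\mu$ on $L$ and $0$ elsewhere. We call $L$ \emph{expressible} if $[L]$ is $\cP$-counting. If each word of $LL'$ factors uniquely, then $[LL']=[L]\cdot[L']$. So unambiguous products of expressible languages are expressible. Also, $L^*$ is expressible if and only if $L^+$ is.

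A \emph{definable code} is a star-free language $X\subseteq\Gamma^+$ such that each word of $X^+$ has a unique factorization over $X$, and some first-order formula selects, in every such word, exactly the last positions of the factors. In that case $X^*$ is star-free: a sentence can check that the selected positions cut the input into members of $X$. A star-free subset of a definable code is a definable code.

\begin{lemma}\label{lem:onetype}
If $X$ is an expressible definable code on which $\theta$ is constant, then $X^*$ is expressible.
\end{lemma}
\begin{proof}
Let $t$ be the value of $\theta$ on $X$, and let $b=b_t$. Define $g(w)=b^m$ for $w\in X^m$, $m\ge0$, and $g(w)=0$ for $w\notin X^*$. The coefficient $\binom{m-N}{j}$ counts the increasing $j$-tuples of factor ends that come after the first $N$ factors. The cases $m<N$ are finitely many star-free languages. So $g$ is $\cP$-counting, by Lemma~\ref{lem:powers}.

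Let $g'$ equal $\mu-b$ on $X$ and $0$ elsewhere. It is $\cP$-counting by Lemma~\ref{lem:subtract}. For $w_1,\dots,w_m\in X$, expand $\mu(w_1\cdots w_m)=\prod_i(b+g'(w_i))$, and group the terms by their number $k$ of factors $g'(w_i)$. By Lemma~\ref{lem:nilpotent}, the terms with $k\ge|H|$ vanish. Since factorizations over $X$ are unique, we get
\[ [X^*]=\sum_{k<|H|}g\cdot(g'\cdot g)^k, \]
where all products are Cauchy products.
\end{proof}

\begin{lemma}\label{lem:star}
If $X$ is an expressible definable code, then $X^*$ is expressible.
\end{lemma}
\begin{proof}
Let $S$ be the subsemigroup of $T$ generated by $\theta(X)$. We use induction on the pair $(|S|,|\theta(X)|)$, ordered lexicographically. If $|\theta(X)|\le1$, Lemma~\ref{lem:onetype} applies.

Otherwise, $S$ is aperiodic and nontrivial, so it is not a group. Hence some generator $c\in\theta(X)$ satisfies $cS\ne S$ or $Sc\ne S$. The two cases are symmetric, and we treat the first. Let $Y=X\cap\theta^{-1}(c)$ and $Z=X\setminus Y$. These languages are star-free, so they are expressible definable codes. Each has fewer $\theta$-values than $X$, and these values generate a subsemigroup of $S$. By induction, $Y^*$ and $Z^*$ are expressible.

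The product $X'=Y^+Z^+$ is unambiguous, so it is expressible. It is also a definable code: an $X'$-factor ends exactly where a $Z$-factor is followed by a $Y$-factor or by the end of the word. Moreover, $\theta(X')$ lies in the proper subsemigroup $cS$. By induction, $(X')^*$ is expressible. We conclude with the unambiguous product $X^*=Z^*(X')^*Y^*$.
\end{proof}

\begin{theorem}\label{thm:count}
An $\N$-rational function $f:\Gamma^*\to\N$ is a counting function if and only if $n\mapsto f(xu^ny)$ is eventually polynomial for all words $x,u,y$.
\end{theorem}
\begin{proof}
Assume the condition, and that $f\ne0$. By minimality, every $\mu(u)$ is tame, so the lemmas above apply. The alphabet $\Gamma$ is an expressible definable code. Lemma~\ref{lem:star} gives $\mu=\sum_hc_hh$ with counting functions $c_h$. Hence $f=\sum_h(\lambda h\eta)\,c_h$, and each $\lambda h\eta$ is in $\N$.

Conversely, by Theorem~\ref{thm:dg}, a counting function gives the number of accepting runs of a trim, aperiodic, polynomially ambiguous automaton on nonempty words. By Lemma~\ref{lem:cycles}, the matrix that counts the runs on $u$ is triangular after reordering, with diagonal entries in $\{0,1\}$. So it is tame.
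\end{proof}

The class $\N\mathsf{Poly}$ of $\N$-polyregular functions consists of the $\N$-rational functions of polynomial growth. Its star-free subclass $\N\mathsf{SF}$ consists of the counting functions, and $\Z\mathsf{SF}$ consists of their differences \cite{BKL19,CDL23,L25}. Differences of eventually polynomial sequences are eventually polynomial, so Theorem~\ref{thm:count} proves the conjecture of Dou\'eneau-Tabot.

\begin{corollary}\label{cor:conj}
$\N\mathsf{Poly}\cap\Z\mathsf{SF}=\N\mathsf{SF}$.
\end{corollary}

\section{Definability under the abstract semantics}

Fix a trim weighted automaton $A$, and let $\Gamma=\Sigma\times R$. Let $\nu(w,\gamma)$ be the matrix that counts the runs on $w$ with weight sequence $\gamma$. Let $(\lambda,\mu,\eta)$ be a minimal representation of $f_A$ over $\Q$. Define morphisms on $\Sigma^*$ by
\[ N(a)=\sum_{r\in R}\nu(a,r),\qquad M(a)=\sum_{r\in R}\mu(a,r). \]
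The sum in the pumping condition equals $\lambda\mu(x)M(u)^n\mu(y)\eta$. By minimality, the condition holds if and only if every $M(u)$ is tame.

\subsection{The characterization}

The pumping condition sums over the weights of the pumped factor. We first extract from it information about individual weight sequences.

\begin{lemma}\label{lem:labels}
Suppose that $A$ satisfies the pumping condition. Then $A$ is polynomially ambiguous, and the following hold for every $u\in\Sigma^+$.
\begin{enumerate}
\item Each $\mu(u,\gamma)$ is tame.
\item If $\gamma_1,\dots,\gamma_k\in R^{|u|}$ are not all equal, then $\mu(u^k,\gamma_1\cdots\gamma_k)$ is nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
Two closed runs on one word at one state would make some pumping sequence at least $2^n$. So $A$ is polynomially ambiguous, by Lemma~\ref{lem:cycles}.

Fix $u$, and regard the sequences $\gamma\in R^{|u|}$ as letters. We determine the composition factors, over $\mathbb C$, of the action $\gamma\mapsto\nu(u,\gamma)$. Form the multigraph on the states that has one edge for each run on $u$, labelled by the weight sequence of the run. Two distinct first-return paths $c,c'$ at a vertex would give distinct closed runs $cc'$ and $c'c$ on a power of $u$. So each strongly connected component of the multigraph is a vertex without edges or a simple cycle. The action is block triangular, with one block for each component. A vertex without edges gives a one-dimensional factor on which all letters act as $0$.

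Consider a cycle with label $z^m$, where $z=z_1\cdots z_l$ is a primitive word. Rotation by $l$ steps commutes with the action and splits the block into $m$ eigenspaces, one for each $m$-th root of unity $\zeta$. Each has a basis $v_1,\dots,v_l$ in which $z_i$ sends $v_i$ to $v_{i+1}$, where $v_{l+1}=\zeta v_1$, and all other letters send $v_i$ to $0$. The $l$ rotations of $z$ are distinct, so the rotation that starts at position $i$ acts as $\zeta$ times the projection onto $v_i$. It follows that this action is irreducible. The sum of all letters acts on it with characteristic polynomial $t^l-\zeta$.

Since $\mu$ is a subquotient of $\nu$, the composition factors of $\gamma\mapsto\mu(u,\gamma)$ are among those just listed. Since $M(u)$ is tame, a factor of the second kind must have $l=1$ and $\zeta=1$. Therefore the matrices $\mu(u,\gamma)$ are simultaneously triangularizable. At each diagonal position, at most one of them has a nonzero entry, and that entry is $1$. Both claims follow.
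\end{proof}

\begin{theorem}\label{thm:main}
Under the abstract semantics, a weighted automaton is equivalent to a \wFO\ sentence if and only if it satisfies the pumping condition.
\end{theorem}
\begin{proof}
The condition depends only on $\sat A$. For necessity, we may thus assume that $A$ is trim, aperiodic, and polynomially ambiguous. By Lemma~\ref{lem:cycles}, each $N(u)$ is tame, and hence so is its subquotient $M(u)$.

Now assume the condition. By Lemma~\ref{lem:labels} and Theorem~\ref{thm:count}, we have
\[ f_A=\#\varphi_1+\dots+\#\varphi_m \]
for first-order formulas $\varphi_j(\vec x_j)$ over $\Gamma$. In particular, the support $L$ of $f_A$ is star-free. If $L$ has no nonempty word, the sentence $\nil$ suffices. Otherwise, we first define the \emph{set} of weight sequences, and then restore the multiplicities.

Take the minimal deterministic automaton of $L$, with initial state $q_0$. Build a weighted automaton $A'$ over $\Sigma$ whose states are pairs $(q,r)$ with $r\in R$. For all $a$ and $r'$, it has a transition from $(q,r)$ to $(q\cdot(a,r'),r')$ that reads $a$ and has weight $r'$. Its initial state is $(q_0,r_0)$ for some fixed $r_0$, and $(q,r)$ is final when $q$ is. We trim $A'$. Then $\sat{A'}(w)$ contains each $\gamma$ with $(w,\gamma)\in L$ exactly once, and nothing else. So $A'$ is polynomially ambiguous, because $A$ is.

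Suppose that $(q,r)$ has a closed run on $u^k$ with weights $\gamma_1\cdots\gamma_k$, where $|\gamma_i|=|u|>0$. Put $z=(u^k,\gamma_1\cdots\gamma_k)$. There are $x,y$ with $xz^ny\in L$ for all $n$, so $\mu(z)$ is not nilpotent. By Lemma~\ref{lem:labels}, $z=(u,\gamma_1)^k$. Counter-freeness gives $q\cdot(u,\gamma_1)=q$, and $\gamma_1=\gamma_k$ ends in $r$. So $(q,r)$ has a closed run on $u$. By Lemma~\ref{lem:cycles}, $A'$ is aperiodic, and by Theorem~\ref{thm:dg} it is equivalent to a \wFO\ sentence $\Phi'$.

For each subformula $\prod_y\Psi$ of $\Phi'$, let $\varphi_j^\Psi$ be a copy of $\varphi_j$ with fresh variables, in which every atom $P_{(a,r)}(x)$ is replaced by
\[ P_a(x)\land\text{``$\Psi$ returns $r$ when $y=x$''}. \]
This is a first-order formula over $\Sigma$. Replace $\prod_y\Psi$ by the sum, over $j=1,\dots,m$, of the formulas
\[ \textstyle\sum_{\vec x_j}\bigl(\varphi_j^\Psi(\vec x_j)\cond\prod_y\Psi:\nil\bigr). \]
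Under any valuation where $\prod_y\Psi$ returns $\gamma$ on $w$, the new formula returns $f_A(w,\gamma)$ copies of $\gamma$. The resulting sentence is therefore equivalent to $A$.
\end{proof}

\subsection{Complexity}

\begin{theorem}\label{thm:pspace}
Under the abstract semantics, first-order definability is \PSPACE-complete for weighted automata and decidable for \wMSO\ sentences. If an equivalent \wFO\ sentence exists, one can be computed.
\end{theorem}
\begin{proof}
Let $A$ be trim, with $n$ states. We test in polynomial time whether it is polynomially ambiguous \cite{WS91}, and reject if it is not. Let $D(u)$ be the block diagonal part of $N(u)$, with one block for each strongly connected component of $A$. By Lemma~\ref{lem:cycles}, its entries are $0$ or $1$.

The map $N(u)\mapsto D(u)$ extends to an algebra morphism whose kernel consists of nilpotent matrices. The map $N(u)\mapsto M(u)$ also extends to an algebra morphism, and it sends that kernel to matrices of trace $0$. Hence there is a linear form $\tau$ with $\tr M(u)=\tau(D(u))$ for all $u$. We compute $\tau$ in polynomial time: find words of length less than $n^2$ whose matrices form a basis of the span of $D(\Sigma^*)$, and evaluate $\tr M$ on them.

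The difference $\tr M(u)^k-\tr M(u)^{k+1}$ is the sum of $\xi^k(1-\xi)$ over the eigenvalues $\xi$ of $M(u)$, with multiplicities. By the Vandermonde determinant, it vanishes for $k=1,\dots,n$ if and only if $M(u)$ is tame. So the pumping condition fails exactly when
\[ \tau(D(u)^k)\ne\tau(D(u)^{k+1}) \]
for some $u$ and some $1\le k\le n$. We can guess $u$ letter by letter while storing only $D(u)$. By Savitch's theorem, the problem is in \PSPACE.

For hardness, give all transitions of a deterministic automaton the same weight. The result is first-order definable if and only if the language is star-free, which is \PSPACE-hard to decide \cite{CH91}.

Sentences are translated to automata by Theorem~\ref{thm:dg}. On a positive instance, we enumerate \wFO\ sentences until we find an equivalent one, using the decidability of equational validity \cite{AP21}.
\end{proof}

\begin{corollary}\label{cor:further}
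The following problems are decidable:
\begin{enumerate}
\item definability in $\wFO(?,+)$ under the abstract semantics;
\item star-freeness of $\N$-polyregular functions;
\item first-order definability over $(\N,+,\times)$, for functions of polynomial growth.
\end{enumerate}
\end{corollary}
\begin{proof}
1) Automata with the same abstract semantics have the same numbers of accepting runs. By Theorem~\ref{thm:dg}, it suffices to test first-order definability and boundedness of these numbers. The latter is decidable \cite{WS91}.

2) On nonempty words, an $\N$-rational function effectively counts the accepting runs of an automaton. Apply Theorem~\ref{thm:pspace} with a single weight.

3) Suppose that such a function has a trim, aperiodic, polynomially ambiguous automaton with positive integer weights. Every closed run has weight $1$, since the growth is polynomial. So the transition matrices are tame, and the function is a counting function by Theorem~\ref{thm:count}. The converse is immediate, so the problem coincides with 2).
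\end{proof}

\section{Definability over number fields}

We now use the concrete semantics over a number field $K$. The pumping condition is no longer necessary: $\prod_x1+\prod_x(-1)$ detects the parity of the length.

Let $\cW$ be the class of functions $\Sigma^*\to K$, for all alphabets $\Sigma$, whose restriction to $\Sigma^+$ is \wFO-definable. A function is a \emph{first-order product} if that restriction is defined by a \wFO\ sentence $\varphi\cond\prod_y\Psi:\nil$. By merging conditionals, every sentence without sums can be put in this form.

\begin{lemma}\label{lem:W}
The class $\cW$ is closed under linear combinations and Cauchy products. Both $\cW$ and the class of first-order products are closed under scalar multiples, and under passing from $f$ to $w\mapsto f(s\,h(w)\,t)$, for words $s,t$ and a nonerasing morphism $h$.
\end{lemma}
\begin{proof}
Every sentence is equivalent to a finite sum of sentences $\sum_{\vec x}(\varphi\cond\prod_y\Psi:\nil)$. A scalar can be absorbed in the weight of the first position. Cauchy products are obtained by relativization, as in Lemma~\ref{lem:closure}.

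For the last operation, represent a position of $s\,h(w)\,t$ by a position of $w$ and a bounded offset, attaching $s$ and $t$ to the first and last position. First-order formulas translate to first-order formulas. A sum over positions becomes finitely many such sums, and the weights attached to one position of $w$ are multiplied into a single step formula.
\end{proof}

\begin{lemma}\label{lem:factors}
A $K$-rational function $f$ is in $\cW$ if and only if, for each composition factor $\rho$ of its minimal representation, all entries of $w\mapsto\rho(w)$ are in $\cW$.
\end{lemma}
\begin{proof}
Put the minimal representation $\mu$ in block triangular form, with the composition factors $\rho_i$ on the diagonal. Its entries are linear combinations of functions $w\mapsto f(swt)$, which proves necessity. Conversely, each block of $\mu(w)$ is a sum of products
\[ \rho_{i_0}(w_0)\,\mu_{i_0i_1}(a_1)\,\rho_{i_1}(w_1)\cdots\mu_{i_{k-1}i_k}(a_k)\,\rho_{i_k}(w_k), \]
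over $i_0<\dots<i_k$ and factorizations $w=w_0a_1w_1\cdots a_kw_k$ with letters $a_j$. So $f$ is a linear combination of Cauchy products of functions in $\cW$.
\end{proof}

For an irreducible factor, sums turn out to be unnecessary.

\begin{lemma}\label{lem:rank}
Let $\rho$ be irreducible, with $\rho(\Sigma^+)\ne\{0\}$ and all entries in $\cW$. Then $\rho(z)$ has rank one for some $z\in\Sigma^+$. Moreover, whenever $\rho(z)=xy$ for a nonzero column $x$ and a nonzero row $y$, the function $w\mapsto y\rho(w)x$ is a first-order product.
\end{lemma}
\begin{proof}
Some entry of $\rho$ is nonzero on $\Sigma^+$. Take a trim, aperiodic, polynomially ambiguous automaton for it, with no transitions of weight $0$. A change of the value at $\varepsilon$ only contributes a factor on which all letters act as $0$. So, by minimality, $\rho$ is a composition factor of the transition matrices of this automaton. Hence it is a composition factor of their restriction $\nu$ to one strongly connected component. By Lemma~\ref{lem:cycles}, runs between given states of this component are unique, and each $\nu(w)$ is triangular after reordering.

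Let $\mathfrak B$ be the span of $\rho(\Sigma^*)$. It is a simple algebra in characteristic $0$, so the form $(a,b)\mapsto\tr(ab)$ is nondegenerate on it. In particular, $\rho(v)$ is not nilpotent for some $v\in\Sigma^+$. Choose such a $v$ for which the rank $k$ of $\nu(v)$ is least. If $\nu(t)$ has rank less than $k$, then every $\rho(tw)$ is nilpotent and has trace $0$. Therefore
\begin{equation}\label{eq:rank}
\operatorname{rank}\nu(t)<k\quad\text{implies}\quad\rho(t)=0.
\end{equation}

Replacing $v$ by a power, we assume that all positive powers of $v$ have the same graph. They all have rank $k$ under $\nu$. By triangularity, the set $F$ of states with a closed run on $v$ has size $k$.

If $v^2$ has a run from $p$ to $q$, then so does a high power of $v$, and the corresponding path in the graph of $v$ visits some $r\in F$. Then $v$ has runs from $p$ to $r$ and from $r$ to $q$. By uniqueness, the run on $v^2$ has middle state $r$. Thus, for $u=v^2$, we have $\nu(u)=BC$, where $B$ consists of the columns and $C$ of the rows of $\nu(v)$ indexed by $F$.

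Let $D_w=C\nu(w)B$. This is the $F\times F$ submatrix of $\nu(vwv)$, and $\nu(uwu)=BD_wC$. Let $L$ be the set of $w$ for which $D_w$ is invertible. By triangularity, $w\in L$ means that every state in $F$ has a closed run on $vwv$, so $L$ is star-free. For $w\in L$, the matrix $D_w$ is diagonal: a nonzero entry $(p,q)$ with $p\ne q$ would give two runs from $p$ to $q$ on $(vwv)^2$. For $w\notin L$, we have $\rho(uwu)=0$ by \eqref{eq:rank}. In particular, $\varepsilon\in L$.

Since $D_{wuuw'}=D_wD_\varepsilon D_{w'}$, the matrices $D_wD_\varepsilon$ with $w\in L$ span an algebra $\mathfrak D$ of diagonal matrices. The linear map $D\mapsto BDD_\varepsilon^{-1}C$ is multiplicative, and it sends $D_wD_\varepsilon$ to $\nu(uwu)$. Passing from $\nu$ to $\rho$, we get a surjective algebra morphism
\[ \mathfrak D\to\rho(u)\mathfrak B\rho(u),\qquad D_wD_\varepsilon\mapsto\rho(uwu). \]
So the members of $\rho(u)\mathfrak B\rho(u)$ commute and have their eigenvalues in $K$. They preserve the image $U$ of $\rho(u)$, and thus have a common eigenvector $x\in U$.

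The matrices $\nu(u)$ and $\nu(u)^2$ have the same rank, so $0$ is at most a simple root of the minimal polynomial of $\nu(u)$, and hence of $\rho(u)$. It follows that $\rho(u)x\ne0$. Irreducibility gives $\rho(u)\mathfrak B\rho(u)x=U$, so $U=Kx$. This proves the first claim: $\rho(u)=xy$ for a row $y$, and $yx\ne0$.

Put $g(w)=y\rho(w)x$, so that $\rho(uwu)=g(w)\,xy$. The trace is multiplicative on $K\cdot xy$. Hence $D_wD_\varepsilon\mapsto g(w)\,yx$ extends to a nonzero algebra morphism $\mathfrak D\to K$. Every such morphism on an algebra of diagonal matrices selects a diagonal entry. So there are $r\in F$ and $c\in K$ with
\[ g(w)=c\,\nu(vwv)_{rr}\quad\text{for }w\in L, \]
while $g=0$ outside $L$. The function $w\mapsto\nu(w)_{rr}$ has an aperiodic unambiguous automaton. By Theorem~\ref{thm:dg} and Lemma~\ref{lem:W}, $g$ is a first-order product.

Finally, let $\rho(z)=x'y'$ be any matrix of rank one. By irreducibility, there are words $s,t$ with $y\rho(s)x'\ne0$ and $y'\rho(t)x\ne0$. Then $y'\rho(w)x'$ is a constant multiple of $g(szwzt)$.
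\end{proof}

We use two published algorithms for a given $K$-rational function. The first decides whether it has an unambiguous automaton, with initial and final weights allowed, and computes one if so \cite[Theorem 1]{BS23}. The second decides whether its image is finite, in which case the preimages of its values are effectively regular \cite{J78,BR11}.

\begin{lemma}\label{lem:product}
It is decidable whether a $K$-rational function $g$ is a first-order product.
\end{lemma}
\begin{proof}
We reject unless $g$ has an unambiguous automaton and its support $L$ is star-free. Define a right congruence on words as follows: $u\sim u'$ if $u^{-1}L=u'^{-1}L$, and the function
\[ v\longmapsto g(uv)/g(u'v)\qquad(v\in u^{-1}L) \]
takes finitely many values, each on a star-free language. We claim that $g$ is a first-order product if and only if the deterministic automaton $\Sigma^*/{\sim}$ is finite and aperiodic.

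Let $g$ be a first-order product, and let $k$ exceed the quantifier ranks of its conditions. Suppose that $u$ and $u'$ have the same \emph{$k$-type}, that is, satisfy the same sentences of quantifier rank $k$. The positions of $v$ then receive the same weights in $uv$ and in $u'v$. For fixed $u$ and $u'$, the weights of their own positions depend only on the $k$-type of $v$. So $u\sim u'$. The $k$-types form a finite aperiodic monoid, which proves one direction.

Conversely, let $\overline u$ be a fixed representative of the class of $u$, with $\overline\varepsilon=\varepsilon$. For $w\in L$, we have the telescoping product
\[ g(w)=g(\overline w)\prod_{i=1}^{|w|}\frac{g(\overline{w_{<i}}\,w_i\,w_{>i})}{g(\overline{w_{\le i}}\,w_{>i})}. \]
The classes of $\sim$ are star-free, and $\overline{w_{<i}}\,w_i\sim\overline{w_{\le i}}$. So the $i$-th factor is given by a first-order step formula. The factor $g(\overline w)$ can be absorbed at the first position. This proves the claim.

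It remains to test the condition. Fix a trim unambiguous automaton for $g$, with nonzero weights. The quotient of two functions with unambiguous automata, on their common support, is effectively rational: invert the weights of one automaton and take the product. So $\sim$ is decidable, and we can construct $\Sigma^*/{\sim}$ once we know that it is finite.

Let $S(u)$ be the set of states reached on $u$, and let $\alpha_q(u)$ be the weight of the unique run on $u$ from an initial state to $q\in S(u)$. For $S=S(u)$, the languages $L_q$ accepted from the states $q\in S$ partition $u^{-1}L$. The sets $S'\subseteq S$ for which $\bigcup_{q\in S'}L_q$ is star-free form a computable Boolean algebra. If also $S(u')=S$, then $g(uv)/g(u'v)=\alpha_q(u)/\alpha_q(u')$ for $v\in L_q$. So $u\sim u'$ if and only if this ratio, as a function of $q$, is constant on each atom of the algebra.

Consequently, $\sim$ has finite index if and only if, for every $S$ and all $p,q$ in a common atom, $\alpha_p(u)/\alpha_q(u)$ takes finitely many values on the regular language $\{u\mid S(u)=S\}$. These are finitely many finite-image tests for rational functions.
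\end{proof}

\begin{theorem}\label{thm:field}
First-order definability is decidable over every number field.
\end{theorem}
\begin{proof}
Compute a minimal representation and its composition factors. This is effective: one can compute the radical and the simple components of a matrix algebra over $K$, and the indices of those components \cite{FR85,IR93}. These determine the composition length, so a composition series can be found by search. In particular, irreducibility is decidable. By Lemma~\ref{lem:factors}, it suffices to decide whether the entries of an irreducible $\rho$ with $\rho(\Sigma^+)\ne\{0\}$ are in $\cW$.

We search in parallel for either
\begin{enumerate}
\item a word $z\in\Sigma^+$ such that $\rho(z)$ has rank one; or
\item words $z_1,\dots,z_m\in\Sigma^+$ and a subspace $U$ of dimension at least $2$, such that each $\rho(z_i)$ maps $U$ onto itself, and together they act irreducibly on $U$.
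\end{enumerate}
The search terminates. Indeed, let $z\in\Sigma^+$ have least nonzero rank under $\rho$, and let $U$ be the image of $\rho(z)$. On $U$, each $\rho(zw)$ is zero or invertible. As $\rho$ is irreducible, these maps act irreducibly on $U$, and so do finitely many nonzero ones that have the same span. So 1) or 2) holds.

In case 2), we reject. If the entries of $\rho$ were in $\cW$, then by Lemma~\ref{lem:W} the same would hold for the action $i\mapsto\rho(z_i)|_U$ of the alphabet $\{1,\dots,m\}$. That action contains no matrix of rank one, which contradicts Lemma~\ref{lem:rank}.

In case 1), write $\rho(z)=xy$, and use Lemma~\ref{lem:product} to test whether $g(w)=y\rho(w)x$ is a first-order product. This is necessary by Lemma~\ref{lem:rank}. It is sufficient by Lemma~\ref{lem:factors}, because $(y,\rho,x)$ is a minimal representation of $g$.
\end{proof}

\section{Tropical definability is undecidable}

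\begin{theorem}\label{thm:trop}
First-order definability is undecidable over $(\N\cup\{\infty\},\min,+)$ and over $(\N\cup\{-\infty\},\max,+)$. This holds even for sentences with weights in $\{0,1,2\}$ whose only second-order feature is one test for even length.
\end{theorem}
\begin{proof}
We start with min-plus. Take a two-counter machine whose counters start at $0$. Each transition increments a counter, decrements a positive counter, or tests that a counter is zero. Let $\Sigma$ consist of the transitions and a padding letter $\$$. A first-order sentence $\varphi$ states that the input is a nonempty path from the initial state to the halting state, followed by padding.

Let $c_j(x)$ be the number of increments minus the number of decrements of counter $j$ up to position $x$. There are first-order step formulas $\Psi_j^\pm(x,y)$, with weights in $\{0,1,2\}$, such that $\prod_y\Psi_j^\pm$ has value $|w|\pm c_j(x)$. Let $E$ be the product with weight $0$ at the first position and $1$ elsewhere, so that its value is $|w|-1$. Let $\zeta_j(x)$ state that $x$ is a zero test of counter $j$. Let $\Phi_0$ be the sum of $\varphi\cond\nil:E$ and of the formulas
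\[ \textstyle\sum_x\prod_y\Psi_j^+\quad\text{and}\quad\sum_x\bigl(\zeta_j(x)\cond\prod_y\Psi_j^-:\nil\bigr), \]
for $j=1,2$. Sums are minima. So the value of $\Phi_0$ is at least $|w|$ if $w$ is a padded halting computation, and at most $|w|-1$ otherwise. Define
\[ \textstyle\Phi=\Phi_0+\bigl(\text{``the length is even''}\cond E:\prod_y1\bigr). \]

If the machine does not halt, then $\Phi$ is equivalent to the \wFO\ sentence $\Phi_0$. If $w$ is a halting computation, then the value of $\Phi$ on $w\$^n$ is $|w|+n-1$ or $|w|+n$, according to parity. This is not eventually affine in $n$.

However, a first-order definable function that is finite on all $w\$^n$ is eventually affine there. By Theorem~\ref{thm:dg} and Lemma~\ref{lem:cycles}, it has an automaton in which the graph of $\$$ has no simple cycles other than loops. An optimal run on $\$^n$ follows one of finitely many simple paths, and it may spend all remaining steps on a cheapest loop of that path. So the value is eventually a minimum of finitely many affine functions, and is thus eventually affine. Therefore $\Phi$ is first-order definable if and only if the machine does not halt.

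For max-plus, replace each weight $r$ by $2-r$. A value $v$ becomes $2|w|-v$, and the same argument applies with maxima.
\end{proof}

\section{Conclusion}

We have characterized the first-order definable sentences of \wMSO\ under the abstract semantics, and shown that for automata the problem has the same complexity as in the unweighted case. The case of a single weight shows that $\N\mathsf{Poly}\cap\Z\mathsf{SF}=\N\mathsf{SF}$. For concrete semantics, the answer does depend on the semiring: the problem is decidable over number fields and undecidable over the tropical semirings.

Our results do not cover $(\N,+,\times)$ for functions of exponential growth, where Lemma~\ref{lem:nilpotent} no longer applies, nor the ring $\Z$. We also leave open the complexity of the problem over $\Q$, and the size of the smallest equivalent first-order sentence.

\end{document}
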